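# Stochastic gradient bandits: precise dynamics and the critical learning rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic gradient bandit (softmax REINFORCE) converges almost surely to the best arm for every constant learning rate $\eta$, yet its expected regret can be polynomial in the horizon $T$. Recent work gives sufficient conditions for logarithmic regret, and instances on which it fails.

We locate the transition exactly. Consider $K$ arms with bounded rewards, a unique best arm with reward $X_1$, and a unique second-best arm with mean $\mu_2$. The regret is $O(\log T)$ if and only if $\mathbb E e^{-K\eta X_1}+K\eta\mu_2\le 1$. This criterion defines a critical learning rate $\eta_c$. The regret equals $\frac{K-1}{K\eta}\log T+O(1)$ below $\eta_c$, has order $\log T$ at $\eta_c$, and has exact order $T^{1-\eta_c/\eta}$ above it. Typical trajectories show no transition. For every $\eta$, an arm with gap $\Delta_a$ is pulled $(1+o(1))\log T/(K\eta\Delta_a)$ times almost surely. If the best mean is nonzero, the rescaled last iterate converges in distribution to the unique invariant law of a jump process.

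The proofs combine a time change and renormalization of the logits, an inversion of the resulting clock, and a Lyapunov function that reaches the critical exponent.

## 1. Introduction

### 1.1. Motivating questions

Policy gradient [Wil92] is a basic method of reinforcement learning, and its simplest instance is the stochastic gradient bandit [SB18, Section 2.8]. There are $K\ge2$ arms. Arm $a$ pays independent copies of a variable $X_a\in[-1,1]$ with mean $\mu_a$. We order the arms so that $\mu_1>\mu_2\ge\dots\ge\mu_K$ and put $\Delta_a=\mu_1-\mu_a$.

The algorithm keeps logits $\theta(t)\in\mathbb R^K$, with $\theta(0)=0$, and the policy $\pi_a(t)\propto e^{\theta_a(t)}$. In round $t+1$ it draws $A_{t+1}\sim\pi(t)$, receives a reward $R_{t+1}$ from that arm, and sets
$$\theta_a(t+1)=\theta_a(t)+\eta R_{t+1}\big(\mathbf 1_{A_{t+1}=a}-\pi_a(t)\big),\qquad a\in[K].\tag{1.1}$$
The learning rate $\eta>0$ is constant. Let $n_a(T)$ be the number of pulls of arm $a$ in $T$ rounds, and let $\mathrm{Reg}_T=\sum_a\Delta_a\,\mathbb E n_a(T)$.

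Mei et al. [MZD+23] proved that (1.1) converges to the best arm when $\eta=O(\Delta_2^2/K^{3/2})$. Almost sure convergence was later shown for every $\eta$, with a pathwise $O(\log T)$ regret bound whose constant is unspecified [MDA+24, RCD+25].

The expected regret is more delicate. Baudry et al. [BJV+25] found that for two arms its worst-case behavior turns from logarithmic to polynomial at a learning rate of order $\Delta_2$. For $K$ arms they showed that $\eta$ must also scale like $1/K$, proved logarithmic regret when all gaps are equal, and conjectured that the critical rate has order $\Delta_2/K$. Lattimore [Lat26a, Lat26b] obtained regret $O(K\log K\log T/\eta)$ for learning rates that decrease with the horizon.

The closest result to ours is due to Jia and Ouyang [JO26]. In a diffusion model with noise variances $\sigma_a^2$, they prove
$$\mathrm{Reg}_T\le \frac{K-1}{\eta}\log T+O(1)\quad\text{if}\quad \eta<\min_{a\ge2}\frac{2\Delta_a}{K(\sigma_1^2\vee\sigma_a^2)}.$$
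They also obtain logarithmic regret in discrete time for sufficiently small rates of order $1/K$, in agreement with the conjectured scaling.

These works provide sufficient conditions and particular counterexamples. They leave open the following question.

**Question 1.** On a given instance, exactly which learning rates give logarithmic regret? How large is the regret below, at, and above the threshold?

Polynomial regret coexists here with logarithmic regret on almost every path. An answer therefore requires understanding both typical and exceptional trajectories.

**Question 2.** What is the precise long-run behavior of the logits, the pull counts and the policy, for an arbitrary learning rate?

### 1.2. The critical learning rate

Suppose that the second-best arm is unique. Theorem 2.3 answers Question 1:
$$\mathrm{Reg}_T=O(\log T)\quad\Longleftrightarrow\quad \mathbb E e^{-K\eta X_1}+K\eta\mu_2\le1.\tag{1.2}$$
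The right side holds precisely when $\eta\le\eta_c$, for some $\eta_c\in(0,\infty]$. The same theorem gives
$$\mathrm{Reg}_T=\frac{K-1}{K\eta}\log T+\begin{cases}O(1),&\eta<\eta_c,\\ \Theta(\log T),&\eta=\eta_c,\\ \Theta(T^{1-\eta_c/\eta}),&\eta>\eta_c.\end{cases}\tag{1.3}$$

Two features stand out.

- The threshold depends only on $K$, the law of the best arm and the mean of the second-best arm. The variances of the suboptimal arms play no role, and arms $3,\dots,K$ matter only through their number.
- The coefficient of $\log T$ is bounded in $K$ at fixed $\eta$. It is $K$ times smaller than the coefficient in the bound of [JO26] displayed above.

Minimizing $\eta_c$ over all instances with gap at least $\Delta$ gives the threshold sought in [BJV+25]. It equals $\lambda(\Delta)/K$, where $\lambda(\Delta)$ is the positive root of $e^\lambda-1-\lambda=\Delta\sinh\lambda$ (Corollary 3.1).

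### 1.3. Precise dynamics

Our answer to Question 2 holds for every $\eta>0$.

- (*Logits*). Every suboptimal logit equals $-K^{-1}\log T$, whatever its gap, up to an error with exponential tails uniformly in $T$ (Theorem 2.1).
- (*Pull counts*). The counts obey a strong law and a central limit theorem around $\log T/(K\eta\Delta_a)$ (Corollary 2.2).
- (*Last iterate*). If $\mu_1\neq0$, then $(T\pi_a(T))_{a\ge2}$ converges in distribution to the unique invariant law of a Lotka–Volterra system with jumps (Theorem 2.4).

### 1.4. Proof techniques

We borrow two ideas from Han's analysis of Thompson sampling [Han26]. One is to study the inverse of a slowly growing counting process. The other is to change time and renormalize, so that a scaling limit with a singular initial condition becomes a stationary process.

Here the slowly growing process is the clock $u(t)=1+\sum_{s<t}1/Z(s)$, where $Z=\sum_ae^{\theta_a}$. The drift of $e^{-\theta_a}$ has order $1/Z$. In [Lat26a, Lat26b, JO26] this drift is bounded by a constant. Measuring time by $u$ shows instead that $e^{-\theta_a}\asymp u$ for every arm except the dominant one. The inverse clock then grows like $u^K$, which explains the factor $K$ in (1.2) and (1.3).

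For the upper bound on regret we control the time during which $\pi_1$ is small. Our potential is a relative of the product $\prod_{a\ge2}(1+Ce^{\theta_a-\theta_1})$ of [JO26]. We modify it so that its increments are essentially multiples of those of $\theta_1$, and add a correction to reach the critical exponent.

For the lower bound we use the classical Cramér change of measure [Asm03, Chapter XIII]. Under the new measure arm 2 dominates, and the same clock estimate applies. The two bounds are assembled through the regret decomposition of [BJV+25].

The limit of the last iterate has jumps, so the hypoellipticity argument of [Han26] is unavailable. We use instead the Lamperti representation [Lam72] and the entrance laws of self-similar Markov processes [BY02, CC06].

### 1.5. Organization

Section 2 states the main results and Section 3 gives two applications. Sections 4 and 5 reduce the theorems to intermediate statements, which are proved in Sections 6 and 7. Section 8 proves the corollaries.

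### 1.6. Notation

We write $[K]=\{1,\dots,K\}$, $x_+=x\vee0$ and $\bar\pi_a=1-\pi_a$. Weak convergence is denoted by $\rightsquigarrow$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, may depend on $\eta$ and the instance. They may change between occurrences, but never depend on time. For a Markov process, $\mathbb P_x$ and $\mathbb E_x$ refer to the initial state $x$.

## 2. Main results

### 2.1. Assumptions

**Assumption A.** The rewards take values in $[-1,1]$, and $\mu_1>\mu_2\ge\dots\ge\mu_K$.

**Assumption B.** Either $K=2$ or $\mu_2>\mu_3$.

Assumption A is in force throughout. Assumption B is used only for lower bounds on the regret.

### 2.2. Typical behavior

**Theorem 2.1.** *For every $\eta>0$ there are $c,C>0$ such that, for all $T\ge1$ and $s\ge0$,*
$$\mathbb P\Big(\max_{a\ge2}\ \max_{T\le t\le 2T}\big|\theta_a(t)+K^{-1}\log T\big|>s\Big)\le Ce^{-cs}.$$

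**Corollary 2.2.** *For every $\eta>0$ and $a\ge2$, we have $n_a(T)/\log T\to1/(K\eta\Delta_a)$ almost surely, and*
$$\frac{1}{\sqrt{\log T}}\Big(n_a(T)-\frac{\log T}{K\eta\Delta_a}\Big)\rightsquigarrow\mathcal N\Big(0,\frac{\operatorname{Var}(X_a)+\mu_1^2}{K\eta\Delta_a^3}\Big).$$

In particular, $\sum_a\Delta_an_a(T)\sim\frac{K-1}{K\eta}\log T$ almost surely, however large $\eta$ is.

### 2.3. Expected regret

Define
$$\psi(\lambda)=\mathbb Ee^{-\lambda X_1}-1+\lambda\mu_2,\qquad \lambda_*=\inf\{\lambda>0:\psi(\lambda)\ge0\}.$$
The function $\psi$ is smooth and convex, with $\psi(0)=0$ and $\psi'(0)=-\Delta_2<0$. Hence $\lambda_*\in(0,\infty]$ and $\psi<0$ on $(0,\lambda_*)$. If $\lambda_*<\infty$, then $\psi(\lambda_*)=0$, $\psi'(\lambda_*)>0$, and $\psi>0$ on $(\lambda_*,\infty)$. Put
$$\eta_c=\frac{\lambda_*}{K},\qquad\gamma=\frac{\eta_c}{\eta},\qquad h_\gamma(T)=\begin{cases}1,&\gamma>1,\\ \log (eT),&\gamma=1,\\ T^{1-\gamma},&\gamma<1.\end{cases}$$

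**Theorem 2.3.** *For every $\eta>0$ and all $T\ge1$,*
$$-C\le \mathrm{Reg}_T-\frac{K-1}{K\eta}\log T\le C\,h_\gamma(T).$$
*Under Assumption B the left side can be replaced by $c\,h_\gamma(T)-C$. In particular, (1.2) and (1.3) hold.*

For example, with Bernoulli rewards satisfying Assumption B, the regret is logarithmic if and only if
$$\frac{\mu_2}{\mu_1}\le\frac{1-e^{-K\eta}}{K\eta}.$$
If $X_1\in\{\pm1\}$ has mean $\Delta<1$ and $\mu_2=0$, then $\eta_c=K^{-1}\log\frac{1+\Delta}{1-\Delta}$.

*Remark 1.* For $K=2$, an upper bound with coefficient $1/(2\eta)$ is proved in [BJV+25]; see also [Lat26a]. We believe that the $K$-armed coefficient was also anticipated in [BJV+25], but we know of no earlier proof.

*Remark 2.* Our constants, unlike those of [Lat26b, JO26], are not explicit. The finite-horizon lower bound of [Lat26a] for the diffusion model suggests that they can be exponentially large in $K$. We do not treat ties for the best arm, or lower bounds under ties for second place.

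### 2.4. The last iterate

Let $\mathsf P=(\mathsf P_a(s))_{a\ge2}$ be the following Markov process on $E=(0,\infty)^{K-1}$. Between jumps,
$$\frac{d\mathsf P_a}{ds}=\mathsf P_a\Big(1-\eta\mu_1\Big(\mathsf P_a+\sum_{j\ge2}\mathsf P_j\Big)\Big).\tag{2.1}$$
For each $j\ge2$, at rate $\mathsf P_j$, a fresh copy of $X_j$ is drawn and every $\mathsf P_a$ is multiplied by $\exp\{\eta X_j(1+\mathbf 1_{a=j})\}$. Section 5 shows that this process is defined for all times.

**Theorem 2.4.** *Suppose $\mu_1\ne0$. For every $\eta>0$, the process $\mathsf P$ has a unique invariant probability measure $\mathfrak m$ on $E$, and*
$$\big(T\pi_a(T)\big)_{a\ge2}\rightsquigarrow\mathfrak m.$$
*The measure $\mathfrak m$ is not a point mass unless $X_a=0$ almost surely for all $a\ge2$.*

The condition $\mu_1\ne0$ excludes lattice effects. A jump-process limit for a different algorithm, the penalized two-armed bandit, was found by Lamberton and Pagès [LP08].

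## 3. Applications

### 3.1. Tuning with a known gap

For $\Delta\in(0,2)$, let $\lambda(\Delta)$ be the unique positive root of $e^\lambda-1-\lambda=\Delta\sinh\lambda$.

**Corollary 3.1.** *If $\eta\le\lambda(\Delta)/K$, then $\mathrm{Reg}_T=O(\log T)$ on every $K$-armed instance with $\Delta_2\ge\Delta$. If $\eta>\lambda(\Delta)/K$, then the regret grows polynomially on some instance with $\Delta_2=\Delta$.*

As $\Delta\to0$ we have $\lambda(\Delta)=2\Delta-\frac43\Delta^2+O(\Delta^3)$. Thus $2\Delta/K$ is the correct threshold to first order, but is slightly too large for small $\Delta$.

### 3.2. Adaptive inference

By Corollary 2.2, the algorithm is stable in the sense of Lai and Wei [LW82], even when its expected regret is polynomial. Let $\hat\mu_a(T)$ and $\hat\sigma_a^2(T)$ be the sample mean and variance of arm $a$.

**Corollary 3.2.** *For every $\eta>0$ and every arm with $\operatorname{Var}(X_a)>0$,*
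$$\sqrt{n_a(T)}\,\big(\hat\mu_a(T)-\mu_a\big)/\hat\sigma_a(T)\rightsquigarrow\mathcal N(0,1).$$

## 4. Proof outline for Theorems 2.1 and 2.3

### 4.1. Some further notation

The logits form a Markov chain on $\mathcal S=\{\theta\in\mathbb R^K:\sum_a\theta_a=0\}$. To a state $\theta$ we attach its policy $\pi$ and
$$Z=\sum_ae^{\theta_a},\qquad y_a=e^{-\theta_a},\qquad r=\sum_a\pi_a\Delta_a.$$
Since the logits sum to zero,
$$\pi_ay_a=1/Z,\qquad Z=\sum_a\prod_{j\ne a}y_j\ge K.\tag{4.1}$$
Let $D$ be the one-step increment, and let $\mathcal LV(\theta)=\mathbb E_\theta V(\theta+D)-V(\theta)$. From (1.1),
$$|D_a|\le\eta,\qquad\mathbb E_\theta|D_a|\le2\eta\pi_a\bar\pi_a,\qquad\mathbb E_\theta D_a=\eta\pi_a(r-\Delta_a).\tag{4.2}$$

### 4.2. The clock and its inverse

We need the same estimate under two probability measures, so we isolate the properties that it uses.

**Definition 4.1.** A Markov chain on $\mathcal S$ is *$b$-regular* if there are $c,C>0$ and $\rho\in(0,1/3]$ such that:

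- (R1) $|D_a|\le\eta$ and $\mathbb E_\theta|D_a|\le C\pi_a\bar\pi_a$, for all $a$ and $\theta$;
- (R2) $\mathbb E_\theta D_a\le-c\pi_a$, for all $a\ne b$ and all $\theta\in G:=\{\bar\pi_b<\rho\}$.

For such a chain we write $\zeta=\inf\{t\ge0:\theta(t)\notin G\}$.

By (4.2) and $r\le2\bar\pi_1$, the chain (1.1) is 1-regular with $\rho=\Delta_2/6$.

**Lemma 4.2.** *For a $b$-regular chain there is $\beta\in(0,1]$ such that $\mathcal Ly_a^{-\beta}\le0$ on $G$ for $a\neq b$, and, for all $\theta\in\mathcal S$,*
$$\mathbb P_\theta(\zeta<\infty)\le C\bar\pi_b^{\beta},\qquad\mathbb E_\theta\sum_{t<\zeta}\bar\pi_b(t)^2\le C.$$

**Proposition 4.3.** *For a $b$-regular chain, let*
$$W_T=\max_{a\ne b}\max_{T\le t\le2T}|\theta_a(t)+K^{-1}\log T|,\qquad\mathcal H_T=\{\theta(t)\in G\text{ for all }t\ge T^{1/(2K)}\}.$$
*Then, for all $T\ge1$:*

1. $\mathbb P(W_T>s,\ \mathcal H_T)\le C(e^{-cs}+T^{-c})$ *for $s\ge0$;*
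2. $\mathbb P(W_T>s)\le Ce^{-s/(2K)}$ *for $s>2K\log T$.*

*The constants are uniform over initial states in a bounded set.*

### 4.3. Time spent away from the best arm

The next two propositions concern the chain (1.1).

**Proposition 4.4.** *For every $\eta>0$ and $T\ge1$, we have $\sum_{t<T}\mathbb E\bar\pi_1(t)^2\le Ch_\gamma(T)$.*

**Proposition 4.5.** *If Assumption B holds and $\lambda_*<\infty$, then $\mathbb P(\pi_2(t)\ge2/3)\ge ct^{-\gamma}$ for all large $t$.*

The exponent has a simple interpretation. While arm 2 dominates, $e^{-\lambda_*\theta_1/\eta}$ is nearly a martingale. Keeping arm 2 dominant until time $t$ requires $\theta_1$ to fall to about $-K^{-1}\log t$. This has probability of order $t^{-\lambda_*/(K\eta)}$.

### 4.4. Proof of Theorem 2.1

Let $n=\lceil T^{1/(2K)}\rceil$. By Proposition 4.4, some $t_0<n$ satisfies $\mathbb E\bar\pi_1(t_0)^2\le Ch_\gamma(n)/n\le CT^{-c}$. The Markov property at $t_0$, Lemma 4.2 and Jensen's inequality give
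$$\mathbb P(\mathcal H_T^c)\le C\,\mathbb E\bar\pi_1(t_0)^\beta\le CT^{-c}.$$
Proposition 4.3(1) now yields $\mathbb P(W_T>s)\le C(e^{-cs}+T^{-c})$. This proves the claim for $s\le2K\log T$, where $T^{-c}\le e^{-cs/(2K)}$. Larger $s$ are covered by Proposition 4.3(2). ∎

### 4.5. Proof of Theorem 2.3

Since $\mathbb E_\theta D_1=\eta\pi_1r$, we have the decomposition of [BJV+25]:
$$\mathrm{Reg}_T=\sum_{t<T}\mathbb Er(t)=\frac{\mathbb E\theta_1(T)}{\eta}+\sum_{t<T}\mathbb E[\bar\pi_1(t)r(t)].$$
Theorem 2.1 and $\theta_1=-\sum_{a\ge2}\theta_a$ give $\mathbb E\theta_1(T)=\frac{K-1}{K}\log T+O(1)$.

Next, $\Delta_2\bar\pi_1^2\le\bar\pi_1r\le2\bar\pi_1^2$. The last sum therefore lies in $[0,Ch_\gamma(T)]$ by Proposition 4.4. Under Assumption B it is at least $ch_\gamma(T)-C$. This is trivial if $\gamma>1$, and follows by summing Proposition 4.5 if $\gamma\le1$. Finally, $\gamma\ge1$ is equivalent to $\psi(K\eta)\le0$, which gives (1.2). ∎

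## 5. Proof outline for Theorem 2.4

Throughout this section, $\mu_1\ne0$.

### 5.1. The scaling limit and its singular initial condition

The state is determined by $Y=(y_a)_{a\ge2}\in E$. For $y\in E$ put
$$\Pi(y)=\prod_{a\ge2}y_a,\qquad H_a(y)=\frac1{y_a\Pi(y)}.$$
Then $\pi_a=\pi_1H_a(Y)$ for $a\ge2$. The map $H$ is homogeneous of degree $-K$. It is a homeomorphism of $E$, because $\log H(y)=-(I+\mathbf 1\mathbf 1^\top)\log y$.

Let $\mathsf Y$ be the Markov process on $E$ that follows $d\log\mathsf Y_a/dt=\eta\mu_1H_a(\mathsf Y)$ between jumps, and whose $a$-th coordinate is multiplied by a fresh copy of $e^{-\eta X_a}$ at rate $H_a(\mathsf Y)$. By homogeneity, for $v>0$,
$$\big(v^{-1/K}\mathsf Y(vt)\big)_{t\ge0}\text{ under }\mathbb P_y\text{ has the law of }\mathsf Y\text{ under }\mathbb P_{v^{-1/K}y}.\tag{5.1}$$

The rescaled algorithm $T^{-1/K}Y(\lfloor Tt\rfloor)$ starts near the origin, where the rates $H_a$ are infinite. The first lemma deals with this singularity, and the second gives convergence away from it.

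**Lemma 5.1.** *Started in $E$, the process $\mathsf Y$ almost surely has finitely many jumps, and stays in a compact subset of $E$, on each bounded time interval. There is a law $\mathfrak n$ on $E$ such that, whenever $y^{(n)}\to0$ and $t_n\to1$, the law of $\mathsf Y(t_n)$ under $\mathbb P_{y^{(n)}}$ converges to $\mathfrak n$.*

**Lemma 5.2.** *Let $T\to\infty$ along a sequence. Start (1.1) from states satisfying $T^{-1/K}Y(0)\to y\in E$, and let $t_T/T\to t>0$. Then $T^{-1/K}Y(t_T)$ converges in distribution to $\mathsf Y(t)$ under $\mathbb P_y$.*

### 5.2. Time change, renormalization, and proof of Theorem 2.4

Let $V_T=T^{-1/K}Y(T)$, and fix $\alpha>0$ and a bounded continuous $f$ on $E$. By Theorem 2.1 there is a compact $\mathcal K\subset E$ with $\mathbb P(V_T\notin\mathcal K)\le\alpha$ for all $T$. For $\varepsilon\in(0,1)$, apply the Markov property at $\lfloor\varepsilon T\rfloor$. Lemma 5.2 and compactness of $\mathcal K$ give
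$$\limsup_{T\to\infty}|\mathbb Ef(V_T)-\mathfrak n(f)|\le2\alpha\|f\|_\infty+\sup_{y\in\mathcal K}\big|\mathbb E_{\varepsilon^{1/K}y}f(\mathsf Y(1-\varepsilon))-\mathfrak n(f)\big|.$$
Let $\varepsilon\to0$, using Lemma 5.1, and then let $\alpha\to0$. We obtain $V_T\rightsquigarrow\mathfrak n$. Now $T\pi_a(T)=\pi_1(T)H_a(V_T)$, which also shows that $\pi_1(T)\to1$ in probability. The claimed convergence follows with $\mathfrak m=\mathfrak n\circ H^{-1}$.

Pass to logarithmic time by setting
$$\mathsf V(s)=e^{-s/K}\mathsf Y(e^s-1).$$
Then $H(\mathsf V(s))=e^sH(\mathsf Y(e^s-1))$ follows (2.1) and has the jumps and rates of Section 2.4. Thus $\mathsf P=H(\mathsf V)$, and it suffices to study the invariant laws of $\mathsf V$.

Apply Lemma 5.2 between times $T$ and $\lfloor e^sT\rfloor$. Both $V_T$ and $V_{\lfloor e^sT\rfloor}$ converge to $\mathfrak n$, so $\mathfrak n$ is invariant. By (5.1), $\mathsf V(s)$ under $\mathbb P_y$ has the law of $\mathsf Y(1-e^{-s})$ under $\mathbb P_{e^{-s/K}y}$. This law tends to $\mathfrak n$ as $s\to\infty$, for every $y$. Dominated convergence then shows that every invariant law equals $\mathfrak n$.

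If $\mathfrak m$ is a point mass, the stationary version of $\mathsf P$ has constant paths, by right-continuity. All jump rates are positive, so every $X_a$ with $a\ge2$ must vanish. ∎

## 6. Proofs for Section 4

### 6.1. Proof of Lemma 4.2

Fix $\theta\in G$ and $a\ne b$. Since $D_b=-\sum_{j\ne b}D_j$, conditions (R1) and (R2) give
$$\mathbb E_\theta D_a\le-c\pi_a,\quad\mathbb E_\theta D_a^2\le C\pi_a,\quad\mathbb E_\theta(D_a-D_b)\le-c\bar\pi_b,\quad\mathbb E_\theta(D_a-D_b)^2\le C\bar\pi_b.$$
We use $e^x\le1+x+x^2$ for $|x|\le1$. For a small enough $\beta\in(0,1]$ it follows that $\mathcal Ly_a^{-\beta}\le0$, and that $S=\sum_{a\ne b}(\pi_a/\pi_b)^\beta$ satisfies
$$\mathcal LS\le-c\,\bar\pi_bS\quad\text{on }G.$$

We have $S\ge\bar\pi_b^\beta$ everywhere and $S\le2K\bar\pi_b^\beta$ on $G$. For $\theta\in G$, optional stopping therefore gives
$$\rho^\beta\,\mathbb P_\theta(\zeta<\infty)+c\,\mathbb E_\theta\sum_{t<\zeta}\bar\pi_b(t)^{1+\beta}\le2K\bar\pi_b^\beta.$$
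This proves both bounds on $G$. Outside $G$ they are trivial. ∎

### 6.2. Proof of Proposition 4.3

Define the clock and its inverse by
$$u(t)=1+\sum_{s<t}\frac1{Z(s)},\qquad\sigma_U=\inf\{t\ge0:u(t)\ge U\},\qquad U\ge2.$$
The increments of $u$ are at most $1/2$. Hence $\sigma_U\ge U$, and $u(t)\le U+1$ for $t\le\sigma_U$.

**Step 1.** We show that
$$\mathbb P\Big(\max_a\sup_{t\le\sigma_U}y_a(t)>xU\Big)\le C/x,\qquad x>0.\tag{6.1}$$
By (R1) and (4.1), $\mathcal Ly_a\le e^\eta y_a\mathbb E_\theta|D_a|\le C_0/Z$ for some $C_0$. So $y_a(t)+C_0(U+1-u(t))$, stopped at $\sigma_U$, is a nonnegative supermartingale. It starts from $y_a(0)+C_0U$, and the maximal inequality gives (6.1).

By (6.1) and (4.1), $Z$ is almost surely bounded up to time $\sigma_U$. Consequently $\sigma_U<\infty$ almost surely.

**Step 2.** Let $\mathcal G_U=\{\theta(t)\in G\text{ for all }t\ge\sigma_U\}$. We show that
$$\mathbb P\Big(\mathcal G_U,\ \min_{a\ne b}\inf_{t\ge\sigma_{3U}}y_a(t)<U/x\Big)\le Cx^{-\beta/2},\qquad x\ge1.\tag{6.2}$$
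Fix $a\ne b$. Let $\tau$ be the first $t\ge\sigma_U$ with $y_a(t)\ge U/\sqrt x$, and let $\zeta_U$ be the first $t\ge\sigma_U$ with $\theta(t)\notin G$. Put $\tau'=\tau\wedge\zeta_U\wedge\sigma_{3U}$.

On $G$, condition (R2) gives $\mathcal Ly_a\ge-y_a\mathbb E_\theta D_a\ge c/Z$. If $\tau'>\sigma_U$, then $y_a\le e^\eta U/\sqrt x$ throughout $[\sigma_U,\tau']$. Optional stopping yields
$$c\,\mathbb E[u(\tau')-u(\sigma_U)]\le e^\eta U/\sqrt x.$$
On $\mathcal G_U\cap\{\tau>\sigma_{3U}\}$ the difference on the left is at least $U$. This event therefore has probability at most $C/\sqrt x$.

From time $\tau$ until the chain leaves $G$, the process $y_a^{-\beta}$ is a supermartingale by Lemma 4.2. Hence
$$\mathbb P\Big(\mathcal G_U,\ \tau<\infty,\ \inf_{t\ge\tau}y_a(t)<U/x\Big)\le x^{-\beta/2}.$$
Adding these bounds over $a$ proves (6.2).

**Step 3.** We now invert the clock. Let $N=T^{1/K}$ and $5K\le z\le N^{1/4}$, and set $U_-=N/z^2$ and $U_+=zN$. Since $\sigma_{U_-}\ge U_-\ge\sqrt N$, we have $\mathcal H_T\subset\mathcal G_{U_-}\subset\mathcal G_{U_+}$. By (6.1) and (6.2), the following hold on $\mathcal H_T$ outside an event of probability $Cz^{-\beta/2}$:

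- for all $a$, $y_a(t)\le3zU_-$ when $t\le\sigma_{3U_-}$, and $y_a(t)\le5zU_+$ when $t\le\sigma_{5U_+}$;
- for all $a\ne b$, $y_a(t)\ge N/z^3$ when $t\ge\sigma_{3U_-}$, and $y_a(t)\ge N$ when $t\ge\sigma_{3U_+}$.

Each round satisfies $1=Z(t)\{u(t+1)-u(t)\}$. Summing this identity and using (4.1), we get
$$\sigma_{3U_-}\le K(3zU_-)^{K-1}\cdot3U_-=K3^Kz^{-K-1}T\le T,$$
$$\sigma_{5U_+}\ge N^{K-1}\{u(\sigma_{5U_+})-u(\sigma_{3U_+})\}\ge N^{K-1}U_+\ge2T.$$
It follows that $N/z^3\le y_a(t)\le5z^2N\le z^3N$ for $a\ne b$ and $T\le t\le2T$. That is, $W_T\le3\log z$.

Claim (1) follows by taking $z=e^{s/3}\wedge N^{1/4}$. If this value is below $5K$, the claim is trivial for large $C$.

**Step 4.** Let $y^*=\max_a\max_{t\le2T}y_a(t)$. Because the logits sum to zero, $W_T\le(K-1)\log y^*+K^{-1}\log T$. So $W_T>s>2K\log T$ implies $y^*>e^{s/K}$. By (6.1) with $U=2T$, this has probability at most $CTe^{-s/K}\le Ce^{-s/(2K)}$. ∎

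### 6.3. Technical lemmas

The lemmas in this subsection concern the chain (1.1).

**Lemma 6.1.** *Suppose that $\mathbb P(X_b>0)>0$, or that $\mathbb P(X_a<0)>0$ for all $a\ne b$. Given $\delta,\rho'\in(0,1)$, there are $N\in\mathbb N$ and $p_0>0$ such that*
$$\mathbb P_\theta\big(\bar\pi_b(t)\le\rho'\text{ for some }t\le N\big)\ge p_0\quad\text{whenever }\pi_b\ge\delta.$$

*Proof.* While $\bar\pi_b>\rho'$, we prescribe an outcome for each round whose conditional probability is bounded below. It suffices to bound the number of such rounds.

In the first case, choose $r_0>0$ with $\mathbb P(X_b\ge r_0)>0$. Prescribe a pull of $b$ with reward at least $r_0$. This multiplies $\pi_b/\bar\pi_b$ by at least $e^{\eta r_0\rho'}$, and has probability at least $\delta\,\mathbb P(X_b\ge r_0)$. The claim follows.

In the second case, choose $r_0>0$ with $\mathbb P(X_a\le-r_0)>0$ for all $a\ne b$. Prescribe a pull of the most probable arm $j\ne b$, with reward $R\le-r_0$. Since $\pi_j>\rho'/K$, this has probability bounded below. Along these outcomes $\theta_b$ increases. Put
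$$v=\theta_b(0)-\eta-\log(K/\rho'),\qquad J=\sum_{a\ne b}(\theta_a-v)_+.$$
Initially $J\le J_0:=K\{\eta+\log(K/(\rho'\delta))\}$.

Since $e^{\theta_j-\theta_b}\ge\pi_j>\rho'/K$, we have $\theta_j\ge v+\eta$. So the round lowers the $j$-th term of $J$ by $\eta|R|(1-\pi_j)$, and raises the term of any other arm $a$ by at most $\eta|R|\pi_a$. Hence $J$ falls by at least $\eta r_0\pi_b$. Also $\theta_a-\theta_b\le J\le J_0$ throughout, so $\pi_b\ge e^{-J_0}/K$. As $J\ge0$, there are at most $KJ_0e^{J_0}/(\eta r_0)$ prescribed rounds. ∎

The hypothesis always holds for $b=1$. Indeed, if $X_1\le0$ almost surely, then all other means are negative.

**Lemma 6.2.** *Let $d=\sum_{a\ge2}\pi_a(\mu_2-\mu_a)\ge0$. Uniformly in $\theta$ and in bounded $s\ge0$,*
$$\mathbb E_\theta e^{-sD_1}-1=\pi_1\big\{\psi(s\eta)-s\eta d+O(\pi_1)\big\}.$$

*Proof.* Conditioning on the arm, the left side equals
$$\pi_1\big(\mathbb Ee^{-s\eta\bar\pi_1X_1}-1\big)+\sum_{a\ge2}\pi_a\big(\mathbb Ee^{s\eta\pi_1X_a}-1\big)=\pi_1\Big\{\mathbb Ee^{-s\eta X_1}-1+s\eta\sum_{a\ge2}\pi_a\mu_a+O(\pi_1)\Big\}.$$
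Now use $\sum_{a\ge2}\pi_a\mu_a=\mu_2-d-\pi_1\mu_2$. ∎

For $L\ge1$, define
$$g(x)=\int_{-\infty}^x\min\Big\{1,\frac{(v+2L)_+}{L}\Big\}\,dv,\qquad F=\sum_{a\ge2}g(\theta_a-\theta_1),\qquad k=1+\sum_{a\ge2}g'(\theta_a-\theta_1).$$
Thus $F\ge0$ and $k\in[1,K]$.

**Lemma 6.3.** *For all $\theta\in\mathcal S$,*
$$\max\{(K\pi_1)^{-1},\,y_1^K\}\le e^F\le e^{2KL}\pi_1^{-K},\qquad\text{and}\qquad e^F\le e^{2KL}y_1^K\ \text{ if }k>K-1.\tag{6.3}$$
*Moreover, with $C$ independent of $L$, for all $s\in(0,2]$,*
$$\mathcal Le^{sF}\le\pi_1e^{sF}\big\{\psi(sk\eta)+C(\pi_1+1/L)\big\}.\tag{6.4}$$

*Proof.* Write $x_a=\theta_a-\theta_1$. The first part of (6.3) follows from $x_+\le g(x)\le x_++2L$ and the identities
$$1/\pi_1=\sum_ae^{x_a},\qquad\sum_{a\ge2}x_a=-K\theta_1.$$
If $k>K-1$, then $g'(x_a)>0$ for every $a\ge2$. Hence $x_a>-2L$ and $g(x_a)\le x_a+2L$, which gives the second part.

The function $g'$ is $(1/L)$-Lipschitz and equals 1 on $[-L,\infty)$. Since $\sum_{a\ge2}D_a=-D_1$,
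$$\sum_{a\ge2}g'(x_a)(D_a-D_1)=-kD_1-\sum_{a\ge2}\{1-g'(x_a)\}D_a.$$
Let $I=\{a\ge2:x_a<2\eta-L\}$. For $a\notin I$, both $1-g'(x_a)$ and the Taylor remainder of $g$ over the step vanish. Therefore
$$F(\theta+D)-F(\theta)=-kD_1+\chi,\qquad|\chi|\le\sum_{a\in I}\Big(|D_a|+\frac{D_a^2+D_1^2}{L}\Big).$$
For $a\in I$ we have $\pi_a\le e^{2\eta-L}\pi_1$. By (4.2), $|\chi|\le C$ and $\mathbb E_\theta|\chi|\le C\pi_1/L$. Consequently
$$\mathbb E_\theta e^{s(-kD_1+\chi)}\le\mathbb E_\theta e^{-skD_1}+C\pi_1/L,$$
and (6.4) follows from Lemma 6.2. ∎

### 6.4. Proof of Proposition 4.4

**Step 1.** We first fix the parameters. If $\gamma>1$, let $q=1$. If $\gamma\le1$, let
$$q=\gamma(1-1/K),\qquad p=\gamma(1+1/K).$$
In both cases $qK\eta<\lambda_*$, so $\psi(qk\eta)\le-c$ for all $k\in[1,K]$. By (6.4), for $L$ large and $\delta\le e^{-2\eta}/2$ small,
$$\mathcal Le^{qF}\le-c\,\pi_1e^{qF}\quad\text{on }B:=\{\pi_1<\delta\}.\tag{6.5}$$

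When $\gamma\le1$, we have $p(K-1)\eta<\lambda_*<pK\eta$. Put $c_1=\psi(pK\eta)/2>0$. We may choose $L$ and $\delta$ so that, in addition, the following hold on $B$:
$$\begin{aligned}\mathcal Le^{pF}&\le C_1\pi_1y_1^{pK},\\ \mathcal Ly_1^{pK}&\ge\pi_1y_1^{pK}(c_1-pK\eta d),\\ \mathcal Ly_1^{\gamma K}&\le\pi_1y_1^{\gamma K}(C\pi_1-\lambda_*d).\end{aligned}\tag{6.6}$$
The last two lines follow from Lemma 6.2. For the first line, the braces in (6.4) are negative when $k\le K-1$. When $k>K-1$ they are bounded, and the last bound in (6.3) applies.

From now on $L$ and $\delta$ are fixed. Let $G=\{\bar\pi_1<\rho\}$ with $\rho=\Delta_2/6$, and let $M=\mathcal S\setminus(B\cup G)$. In one round $\pi_1$ changes by a factor of at most $e^{2\eta}$. The chain therefore cannot pass between $B$ and $G$ without visiting $M$.

**Step 2.** Let $N_M$ be the total number of visits to $M$. We claim that
$$\sup_\theta\mathbb E_\theta N_M\le C.\tag{6.7}$$
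By Lemma 4.2 there is $\rho'<\rho$ such that $\mathbb P_\theta(\zeta=\infty)\ge1/2$ whenever $\bar\pi_1\le\rho'$. Lemma 6.1 then gives $\mathbb P_\theta(N_M\le N)\ge p_0/2$ for all $\theta\in M$. By the strong Markov property, $\mathbb P_\theta(N_M>jN)\le(1-p_0/2)^j$ for all $\theta$ and $j$. This proves (6.7).

Every sojourn in $G$ begins at time 0 or directly after a visit to $M$. By Lemma 4.2, each sojourn contributes at most $C$ in conditional expectation to $\sum_t\bar\pi_1(t)^2$. It remains to prove
$$\sum_{t<T}\mathbb P(\theta(t)\in B)\le Ch_\gamma(T).\tag{6.8}$$

**Step 3.** Let $V$ be locally bounded, let $f_1,f_2\ge0$, and let $\tau$ be a stopping time. Suppose that $V(\theta(t))\ge0$ for $t\le\tau$, and that $\mathcal LV\le f_2-f_1$ at $\theta(t)$ whenever $t<\tau$ and $\theta(t)\in B$. Put $V^*=\sup\{V_+(\theta):\pi_1\ge\delta e^{-2\eta}\}$.

Before $\tau$, the drift of $V\mathbf 1_B$ is at most $f_2-f_1$ on $B$, at most $V^*$ on $M$, and zero on $G$. Summing over time and using (6.7) and Fatou's lemma, we obtain
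$$\begin{aligned}&\mathbb E_\theta\big[(V\mathbf 1_B)(\theta(\tau));\tau<\infty\big]+\mathbb E_\theta\sum_{t<\tau}(f_1\mathbf 1_B)(\theta(t))\\&\qquad\le V(\theta)+CV^*+\mathbb E_\theta\sum_{t<\tau}(f_2\mathbf 1_B)(\theta(t)).\end{aligned}\tag{6.9}$$

Take $V=e^{qF}$ and $\tau=\infty$. By (6.3) we have $V^*\le C$, so (6.5) yields
$$\mathbb E_\theta\sum_{t\ge0}(\pi_1e^{qF}\mathbf 1_B)(\theta(t))\le Ce^{qF(\theta)},\qquad\theta\in\mathcal S.\tag{6.10}$$
If $\gamma>1$, then $q=1$ and $\pi_1e^F\ge1/K$, which proves (6.8). Assume from now on that $\gamma\le1$.

**Step 4.** We prove the tail bound at the critical exponent:
$$\mathbb P\big(F(\theta(t))\ge\ell\text{ for some }t\big)\le Ce^{-\gamma\ell},\qquad\ell\ge0.\tag{6.11}$$
We may take $\ell$ so large that $\ell>F(0)$ and, by (6.3), $\{F\ge\ell\}\subset B$. Let $\tau$ be the hitting time of $\{F\ge\ell\}$, and let $\omega=e^{-\gamma\ell/K}$.

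The increments of $F$ are at most $2K\eta$. Up to and including time $\tau$ we thus have $y_1^K\le e^{\ell+2K\eta}$. Since $pK=\gamma K+\gamma$ and $\gamma\le1$, this gives
$$\omega y_1^{pK}\le e^{2\eta}y_1^{\gamma K}.\tag{6.12}$$

Consider the function
$$V=\omega e^{pF}+\frac{C_1}{c_1}\Big(2e^{2\eta}y_1^{\gamma K}-\omega y_1^{pK}\Big).$$
By (6.12), $V\ge\omega e^{pF}$ up to time $\tau$. In particular $V(\theta(\tau))\ge e^{\gamma\ell}$ on $\{\tau<\infty\}$. By (6.3), $V(0)$ and $V^*$ are bounded uniformly in $\ell$.

When we apply (6.6) to $V$, the terms $\pm C_1\omega\pi_1y_1^{pK}$ cancel. On $B$ we are left with
$$\mathcal LV\le-\frac{C_1}{c_1}\pi_1d\,\Big(2\lambda_*e^{2\eta}y_1^{\gamma K}-pK\eta\,\omega y_1^{pK}\Big)+C\pi_1^2y_1^{\gamma K}.$$
Before $\tau$ the bracket is nonnegative, by (6.12) and $pK\eta\le2\lambda_*$. By (6.3),
$$\pi_1y_1^{\gamma K}\le Ce^{(\gamma-1/K)F}\le Ce^{qF}.$$
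So (6.9) applies with $f_1=0$ and $f_2=C\pi_1e^{qF}$. Its right side is bounded by (6.10). Thus $e^{\gamma\ell}\,\mathbb P(\tau<\infty)\le C$, which is (6.11).

**Step 5.** For integers $j\ge0$, let $B_j=B\cap\{j\le F<j+1\}$. On $B_j$ we have $\pi_1e^{qF}\ge ce^{(q-1)j}$ by (6.3). By (6.10), a chain started in $B_j$ spends expected total time at most $Ce^j$ there.

By (6.11), our chain reaches $B_j$ with probability at most $Ce^{-\gamma j}$, and reaches $\{F\ge\log T\}$ with probability at most $CT^{-\gamma}$. Therefore
$$\sum_{t<T}\mathbb P(\theta(t)\in B)\le C\sum_{0\le j\le\log T}e^{(1-\gamma)j}+CT^{1-\gamma}\le Ch_\gamma(T).$$
This is (6.8). ∎

### 6.5. Proof of Proposition 4.5

Let $\kappa=\lambda_*/\eta=\gamma K$ and $m(\theta)=\mathbb E_\theta e^{-\kappa D_1}$. Let $\mathbb Q$ be the law of the Markov chain whose increment at $\theta$ has density $e^{-\kappa D_1}/m(\theta)$ with respect to the original increment.

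We have $\psi(\lambda_*)=0$, $\pi_1\le\bar\pi_2$, $d\le2\bar\pi_2$ and $m\ge e^{-\lambda_*}$. Lemma 6.2 therefore gives
$$|\log m(\theta)|\le C\bar\pi_2^2.\tag{6.13}$$

**Step 1.** We check that the chain is 2-regular under $\mathbb Q$. The density is bounded, so (R1) holds.

For $a\ge3$, conditioning on the arm pulled gives $\mathbb E_\theta|D_aD_1|\le3\eta^2\pi_1\pi_a$. Hence
$$m(\theta)\,\mathbb E^{\mathbb Q}_\theta D_a=\mathbb E_\theta D_a+O(\pi_1\pi_a)=\eta\pi_a\{\mu_a-\mu_2+O(\bar\pi_2)\}.$$
For arm 1, the same conditioning gives
$$m(\theta)\,\mathbb E^{\mathbb Q}_\theta D_1=\eta\pi_1\big\{\mathbb E[X_1e^{-\lambda_*X_1}]-\mu_2+O(\bar\pi_2)\big\}=\eta\pi_1\{-\psi'(\lambda_*)+O(\bar\pi_2)\}.$$
Assumption B and $\psi'(\lambda_*)>0$ now give (R2) for a small enough $\rho$. In the rest of the proof, $G$ and $\zeta$ refer to $b=2$ and this $\rho$. By Lemma 4.2, fix $\rho'<\rho$ such that $\mathbb Q_\theta(\zeta=\infty)\ge1/2$ whenever $\bar\pi_2\le\rho'$.

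**Step 2.** Lemma 6.1 applies with $b=2$. Indeed, suppose that $X_2\le0$ almost surely. Then $\mu_a<0$ for $a\ge3$. Also $\mathbb P(X_1<0)>0$, since otherwise $\psi$ would be nonincreasing and $\lambda_*=\infty$.

Hence there is a deterministic $t_0$ such that $\mathbb P(\theta(t_0)\in\mathcal K)>0$, where
$$\mathcal K=\{\theta\in\mathcal S:\bar\pi_2\le\rho',\ \|\theta\|_\infty\le\eta t_0\}.$$

**Step 3.** For a constant $C_2$, let
$$\mathcal E_T=\Big\{\zeta>T,\ \ \sum_{t<T}\bar\pi_2(t)^2\le C_2,\ \ \theta_1(T)\ge-K^{-1}\log T-C_2\Big\}.$$
Apply Lemma 4.2 and Proposition 4.3(1) under $\mathbb Q$, noting that $\{\zeta=\infty\}\subset\mathcal H_T$. Uniformly over $\theta\in\mathcal K$,
$$\mathbb Q_\theta(\mathcal E_T)\ge\tfrac12-C/C_2-C(e^{-cC_2}+T^{-c})\ge\tfrac14$$
once $C_2$ and $T$ are large. Undoing the change of measure and using (6.13),
$$\mathbb P_\theta(\mathcal E_T)=\mathbb E^{\mathbb Q}_\theta\Big[e^{\kappa(\theta_1(T)-\theta_1(0))}\prod_{t<T}m(\theta(t));\ \mathcal E_T\Big]\ge cT^{-\kappa/K}=cT^{-\gamma}.$$
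On $\mathcal E_T$ we have $\pi_2(T)\ge2/3$. The Markov property at $t_0$ completes the proof. ∎

## 7. Proofs for Section 5

### 7.1. Proof of Lemma 5.1

For $a\ge2$, let $\xi_a$ be independent Lévy processes, where $\xi_a$ has linear drift $\eta\mu_1$ and jumps distributed as $-\eta X_a$ at rate one. Then $\mathbb E\xi_a(1)=\eta\Delta_a>0$. Since $\mu_1\ne0$, the process $\xi_a$ is not arithmetic.

Let $\mathsf U_a$ be the Lamperti transform of $\xi_a$ started from $y_a$ (Appendix A), and put
$$A(u)=\int_0^u\Pi(\mathsf U(v))\,dv.$$
Each $\mathsf U_a$ is positive and tends to infinity, so $A$ is an increasing homeomorphism of $[0,\infty)$.

In the process $\mathsf U(A^{-1}(t))$, the internal time of $\xi_a$ advances at speed $1/(\mathsf U_a\Pi(\mathsf U))=H_a(\mathsf U)$. This process is therefore $\mathsf Y$. Each bounded interval of $t$ uses only a bounded interval of each internal time, which proves the first assertion.

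For the second assertion, (5.1) lets us assume $t_n=1$. By Theorem A.1 and Skorokhod's representation theorem, we may assume that the processes $\mathsf U^{(n)}$ started from $y^{(n)}$ converge almost surely, coordinatewise in the Skorokhod topology, to a process $\mathsf U^0$ with independent coordinates.

The paths are then locally bounded uniformly in $n$, and converge at each continuity point of $\mathsf U^0$. Hence $A^{(n)}\to A^0$ locally uniformly. The limit $A^0$ is again an increasing homeomorphism, so the inverses converge. It follows that
$$\mathsf U^{(n)}\big((A^{(n)})^{-1}(1)\big)\to\mathsf U^0\big((A^0)^{-1}(1)\big)\in E,$$
unless $\mathsf U^0$ jumps at $(A^0)^{-1}(1)$.

By scaling, the probability that $\mathsf U^0$ jumps at $(A^0)^{-1}(t)$ does not depend on $t>0$. Each path has only countably many jumps, so Fubini's theorem shows that this probability is zero. We take $\mathfrak n$ to be the law of the limit above. ∎

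### 7.2. Proof of Lemma 5.2

Write $z=\log(T^{-1/K}Y)$ coordinatewise. Uniformly for $z$ in a compact set,
$$\pi_a=T^{-1}H_a(e^z)+O(T^{-2})\quad(a\ge2),\qquad-\log\pi_1=T^{-1}\sum_{a\ge2}H_a(e^z)+O(T^{-2}).$$
A pull of arm 1 with reward $R$ changes $z$ by
$$T^{-1}\eta R\,H(e^z)+O(T^{-2}).\tag{7.1}$$
A pull of arm $j\ge2$ changes $z_a$ by $-\eta R\mathbf 1_{a=j}+O(T^{-1})$.

We couple the chain with $\mathsf Y$. For $i\ge1$, take independent standard exponentials $e_i$, uniforms $w_i$, and copies $X_{a,i}$ of the suboptimal rewards. The $i$-th suboptimal pull occurs in the first round in which the sum of $-\log\pi_1$ since the previous such pull exceeds $e_i$. The variable $w_i$ selects the arm $a$ with probabilities proportional to $(\pi_a)_{a\ge2}$, and the reward is $X_{a,i}$. The rewards of arm 1 are drawn independently. This construction has the law of (1.1). Build $\mathsf Y$ from the same $(e_i,w_i,X_{a,i})$, using the rates $H_a(\mathsf Y)$.

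Condition on these shared variables. By Lemma 5.1, the path of $\mathsf Y$ on $[0,t+1]$ stays in a compact set and has finitely many jumps. Almost surely no jump occurs at time $t$, and no $w_i$ lies on the boundary between two selection intervals.

Suppose that the rescaled time of the $i$-th suboptimal pull, and the state just after it, converge in probability to their counterparts for $\mathsf Y$. This holds for $i=0$. Until the next suboptimal pull, the chain follows (7.1) with independent rewards of mean $\mu_1$.

Stop this recursion when it leaves a compact neighborhood of the path of $\log\mathsf Y$. Its martingale part is uniformly $O_{\mathbb P}(T^{-1/2})$ over $O(T)$ rounds, by Doob's inequality. Grönwall's inequality then gives uniform convergence to the flow $\dot z=\eta\mu_1H(e^z)$, up to slightly beyond the next jump time of $\mathsf Y$ or up to time $t+1$, whichever comes first.

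The accumulated hazard thus converges uniformly to a continuous, strictly increasing function. If the next jump of $\mathsf Y$ precedes $t$, then the time, the arm and the resulting state of the next suboptimal pull all converge. Otherwise, with probability tending to one, no further suboptimal pull occurs by round $t_T$. Induction over the finitely many jumps gives $z(t_T)\to\log\mathsf Y(t)$ in probability. ∎

## 8. Remaining proofs

### 8.1. Proof of Corollary 2.2

Apply Theorem 2.1 along $T=2^j$ and use the Borel–Cantelli lemma. Almost surely, $\theta_a(t)=-K^{-1}\log t+O(\log\log t)$ for $a\ge2$. Hence $\bar\pi_1(t)=t^{-1+o(1)}$ and $\sum_t\bar\pi_1(t)^2<\infty$.

Let $N_a(T)=\sum_{t<T}\pi_a(t)$. On the event $\{N_a(\infty)<\infty\}$, (4.2) and the conditional Borel–Cantelli lemma would make $\theta_a(t)$ converge. So $N_a(T)\to\infty$ almost surely. Now write
$$\frac{\theta_a(T)}{\eta}+\Delta_an_a(T)=\sum_{t<T}\big\{(R_{t+1}+\Delta_a)\mathbf 1_{A_{t+1}=a}-R_{t+1}\pi_a(t)\big\}.\tag{8.1}$$
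The summands are bounded. Their conditional means $\pi_a(t)r(t)$ are almost surely summable. Their conditional variances equal $v_a\pi_a(t)+O(\bar\pi_1(t)^2)$, where
$$v_a=\mathbb E(X_a+\Delta_a)^2=\operatorname{Var}(X_a)+\mu_1^2.$$

By the martingale strong law [HH80, Theorem 2.18], $n_a(T)\sim N_a(T)$ and (8.1) is $o(N_a(T))$. This proves the almost sure limit.

The sum of the conditional variances is therefore asymptotic to $v_a\log T/(K\eta\Delta_a)$. Apply the martingale central limit theorem [HH80, Corollary 3.1] to (8.1). The second claim follows because $\theta_a(T)=-K^{-1}\log T+O_{\mathbb P}(1)$. ∎

### 8.2. Proof of Corollary 3.1

By convexity, $e^{-\lambda x}\le\cosh\lambda-x\sinh\lambda$ on $[-1,1]$. Since $\mu_1\ge\mu_2+\Delta$ and $\mu_2\ge-1$, for $\lambda>0$ we get
$$\psi(\lambda)\le\cosh\lambda-1-\Delta\sinh\lambda-\mu_2(\sinh\lambda-\lambda)\le e^\lambda-1-\lambda-\Delta\sinh\lambda=:\psi_\Delta(\lambda).$$
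Equality holds when $X_1\in\{\pm1\}$ has mean $\Delta-1$ and $\mu_2=-1$. So $\psi_\Delta$ is convex, with $\psi_\Delta'(0)<0$. It tends to infinity because $\Delta<2$, and thus has a unique positive root.

If $K\eta\le\lambda(\Delta)$, then $\psi(K\eta)\le0$ and Theorem 2.3 gives logarithmic regret.

If $K\eta>\lambda(\Delta)$, then $\psi_\Delta(K\eta)>0$. Take $X_1\in\{\pm1\}$ with mean $\Delta-1+\varepsilon$, let $X_2\equiv-1+\varepsilon$, and let $X_a\equiv-1$ for $a\ge3$. Assumption B holds, and $\psi(K\eta)>0$ for small $\varepsilon>0$. Hence $\gamma<1$ and Theorem 2.3 applies. ∎

### 8.3. Proof of Corollary 3.2

The successive rewards of each arm are i.i.d. By Corollary 2.2, each $n_a(T)$ is almost surely asymptotic to a deterministic sequence tending to infinity, with $n_1(T)\sim T$. The claim follows from Anscombe's theorem [Ans52] and the strong law for $\hat\sigma_a^2(T)$. ∎

## Appendix A. Self-similar Markov processes

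Let $\xi$ be a Lévy process with $\xi(0)=0$ and $0<\mathbb E\xi(1)\le\mathbb E|\xi(1)|<\infty$. For $y>0$, its Lamperti transform [Lam72] is defined by
$$\mathsf U^y(u)=ye^{\xi(s)},\qquad\text{where } s \text{ solves } u=y\int_0^se^{\xi(v)}\,dv.$$
Since $\xi(s)\to\infty$, this process is defined for all $u\ge0$ and tends to infinity. We call $\xi$ arithmetic if it lives on $h\mathbb Z$ for some $h>0$.

**Theorem A.1** ([BY02] for finite-dimensional laws; [CC06, CKPR12] for paths). *Suppose that $\xi$ is not arithmetic. As $y\downarrow0$, the process $\mathsf U^y$ converges weakly in the Skorokhod topology to a càdlàg process $\mathsf U^0$. Almost surely $\mathsf U^0(0)=0$, $\mathsf U^0(u)>0$ for all $u>0$, and $\mathsf U^0(u)\to\infty$. For each $v>0$, the process $(v^{-1}\mathsf U^0(vu))_{u\ge0}$ has the law of $\mathsf U^0$.*

## References

[Ans52] F. J. Anscombe. Large-sample theory of sequential estimation. *Proc. Cambridge Philos. Soc.* 48:600–607, 1952.

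[Asm03] S. Asmussen. *Applied Probability and Queues*, 2nd ed. Springer, 2003.

[BJV+25] D. Baudry, E. Johnson, S. Vary, C. Pike-Burke and P. Rebeschini. Does stochastic gradient really succeed for bandits? *NeurIPS*, 2025.

[BY02] J. Bertoin and M. Yor. The entrance laws of self-similar Markov processes and exponential functionals of Lévy processes. *Potential Anal.* 17:389–400, 2002.

[CC06] M. E. Caballero and L. Chaumont. Weak convergence of positive self-similar Markov processes and overshoots of Lévy processes. *Ann. Probab.* 34:1012–1034, 2006.

[CKPR12] L. Chaumont, A. Kyprianou, J. C. Pardo and V. Rivero. Fluctuation theory and exit systems for positive self-similar Markov processes. *Ann. Probab.* 40:245–279, 2012.

[Han26] Q. Han. Thompson sampling: precise arm-pull dynamics and adaptive inference. arXiv:2601.21131, 2026.

[HH80] P. Hall and C. C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.

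[JO26] Y. Jia and D. Ouyang. Convergence and regret of the policy gradient for multi-armed bandits in diffusion environment. arXiv:2607.29593, 2026.

[Lam72] J. Lamperti. Semi-stable Markov processes. I. *Z. Wahrsch. Verw. Gebiete* 22:205–225, 1972.

[Lat26a] T. Lattimore. A diffusion analysis of policy gradient for stochastic bandits. arXiv:2603.10219, 2026.

[Lat26b] T. Lattimore. A Lyapunov analysis of softmax policy gradient for stochastic bandits. arXiv:2603.26547, 2026.

[LP08] D. Lamberton and G. Pagès. A penalized bandit algorithm. *Electron. J. Probab.* 13:341–373, 2008.

[LW82] T. L. Lai and C. Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10:154–166, 1982.

[MDA+24] J. Mei, B. Dai, A. Agarwal, S. Vaswani, A. Raj, C. Szepesvári and D. Schuurmans. Small steps no more: global convergence of stochastic gradient bandits for arbitrary learning rates. *NeurIPS*, 2024.

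[MZD+23] J. Mei, Z. Zhong, B. Dai, A. Agarwal, C. Szepesvári and D. Schuurmans. Stochastic gradient succeeds for bandits. *ICML*, 2023.

[RCD+25] S. Robertson, T. Chu, B. Dai, D. Schuurmans, C. Szepesvári and J. Mei. REINFORCE converges to optimal policies with any learning rate. *NeurIPS*, 2025.

[SB18] R. S. Sutton and A. G. Barto. *Reinforcement Learning: An Introduction*, 2nd ed. MIT Press, 2018.

[Wil92] R. J. Williams. Simple statistical gradient-following algorithms for connectionist reinforcement learning. *Machine Learning* 8:229–256, 1992.
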